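\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm}
\newcommand{\F}{\mathbf F_q}
\newcommand{\K}{\overline{K}_c}
\newtheorem{lem}{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\begin{document}
\title{A Short Proof of the Smoothness Criterion\\ for $\F$-Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kochubei's characterization of
smooth $\F$-linear functions by their Fourier-Carlitz coefficients,
including the exact norm formula. Necessity, sufficiency and the norm
formula all come from one ultrametric inequality, which is read off from
the recursion defining the Carlitz difference operators. Wagner's
differentiability criterion and the orthonormality of the Carlitz basis,
both used in the original proof, become consequences.
\end{abstract}

\section{INTRODUCTION}

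Let $K=\F ((x))$ be the field of formal Laurent series over a finite
field, $O=\F [[x]]$ its ring of integers, and $\K$ the completed
algebraic closure of $K$. In analysis on $O$ the part of the binomial
coefficients is played by the polynomials of Carlitz \cite{C}. Wagner
\cite{W} showed that every continuous $\F$-linear function on $O$ has an
expansion $u=\sum c_nf_n$ in the normalized $\F$-linear Carlitz
polynomials, and that $u$ is differentiable exactly when
$q^n|c_n|\to 0$.

The derivative of an additive function is constant, so higher smoothness
has to be measured by other means. Kochubei \cite{K1} used for this
purpose the Carlitz difference operators
\begin{equation}\label{rec}
\Delta ^{(0)}u=u,\qquad
\Delta ^{(n+1)}u(t)=\Delta ^{(n)}u(xt)-x^{q^n}\Delta ^{(n)}u(t).
\end{equation}
His main theorem \cite[Theorem 2]{K1} states that
$t^{-q^k}\Delta ^{(k)}u(t)$ extends continuously to $t=0$ if and only if
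$q^{nq^k}|c_n|\to 0$, and gives the supremum norm of the extension. See
\cite{K2} for a survey of this calculus, and \cite{Y} for a
generalization to functions which need not be $\F$-linear.

The proof in \cite{K1} expands the $q^k$-th root of
$t^{-q^k}\Delta ^{(k)}u(t)$ in an auxiliary system of polynomials. This
system is handled by four lemmas, which rely on the Carlitz basis of the
space of all continuous functions, on identities for the Carlitz
factorials, and on a summation formula over monic polynomials. The
necessity of the condition is then reduced to Wagner's differentiability
criterion, which is quoted.

Our proof needs none of these tools. We join the value
$\Delta ^{(l)}u(x^s)$ to the coefficient $c_{l+s}$ by the chain
\begin{equation}\label{chain}
\Delta ^{(l)}u(x^s),\quad \Delta ^{(l+1)}u(x^{s-1}),\quad \ldots ,\quad
\Delta ^{(l+s)}u(1)=c_{l+s}.
\end{equation}
By (\ref{rec}), neighbors in this chain differ by a small multiple of a
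member of the preceding chain. Hence either end controls the whole chain,
and the two ends can be compared. The argument is the same in both
directions and for every $k$, Wagner's case $k=0$ included.

The formula $c_n=\Delta ^{(n)}u(1)$ is classical \cite{C,W}; we include
its proof. (Wagner's results are cited here as they are reported in
\cite{J1,K1}.) Testing an $\F$-linear function on the powers of $x$ is
also a known device. Together with the principle that a small perturbation
preserves an ultrametric norm, or with reduction modulo $x$, it was used
by Conrad \cite{Co} and Jeong \cite{J1,J2} to construct and compare
orthonormal bases. Those arguments are the closest to ours that we know.
What we add is the weighted estimate along the chains (\ref{chain}),
Lemma 3 below.

\section{PRELIMINARIES}

\subsection{{\it Notation}}

The absolute value on $\K$ is normalized by $|x|=q^{-1}$. We write
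$C_0(O,\K )$ for the space of continuous $\F$-linear functions $O\to \K$,
and $\| \cdot \|$ for the supremum norm. By (\ref{rec}), each
$\Delta ^{(n)}$ is a $\K$-linear operator on this space, and
$\Delta ^{(n)}u(1)$ is a linear combination of $u(1),u(x),\ldots ,u(x^n)$
with coefficients independent of $u$.

\subsection{{\it Carlitz Polynomials} {\rm \cite{C,W}}}

For $i\ge 0$ put
$$
e_i(t)=\prod _{\substack{m\in \F [x]\\ \deg m<i}}(t-m),\qquad
D_i=\prod _{\nu =0}^{i-1}\left( x^{q^i}-x^{q^\nu }\right) ,\qquad
f_i=\frac{e_i}{D_i}.
$$
The first product includes $m=0$, so that $e_0(t)=t$; also $D_0=1$. The
polynomial $e_i$ is a linear combination of $t,t^q,\ldots ,t^{q^i}$ with
leading coefficient 1. Indeed, if this holds for $e_i$, then $e_i$ is
$\F$-linear and
$$
e_{i+1}(t)=\prod _{\zeta \in \F}\left( e_i(t)-\zeta e_i(x^i)\right)
=e_i(t)^q-e_i(x^i)^{q-1}e_i(t).
$$

\begin{lem}
If $u(t)=\sum \limits _{i=0}^\infty c_if_i(t)$ for all $t\in O$, where
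$c_i\in \K$, then $c_n=\Delta ^{(n)}u(1)$.
\end{lem}

{\it Proof}. Since $\Delta ^{(n)}u(1)$ involves finitely many values of
$u$, it can be computed termwise, and we need only show that
$\Delta ^{(n)}f_i(1)=\delta _{in}$. For $i>n$ this holds because $f_i$
vanishes at $1,x,\ldots ,x^n$. For $i\le n$ note that, by (\ref{rec}),
$\Delta ^{(n)}$ multiplies $t^{q^j}$ by
$\prod _{\nu =0}^{n-1}(x^{q^j}-x^{q^\nu })$. This factor is $0$ for $j<n$
and $D_n$ for $j=n$. $\quad \Box$

\section{SMOOTH FUNCTIONS}

Following \cite{K1}, for an integer $k\ge 0$ we denote by
$C_0^{k+1}(O,\K )$ the set of those $u\in C_0(O,\K )$ for which
$$
\mathfrak D^ku(t)=t^{-q^k}\Delta ^{(k)}u(t),\quad t\in O\setminus \{ 0\} ,
$$
has a continuous extension to $O$. As $\mathfrak D^ku$ is continuous away
from the origin, this just means that it has a limit at $0$.

Two lemmas precede the theorem. In both of them the suprema may be
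infinite.

\begin{lem}
If $v\in C_0(O,\K )$, then for any real $r\ge 0$ and any integer $N\ge 0$
$$
\sup _{0<|t|\le q^{-N}}\frac{|v(t)|}{|t|^r}=\sup _{s\ge N}q^{sr}|v(x^s)|.
$$
In particular, $|v(t)|/|t|^r\to 0$ as $t\to 0$ if and only if
$q^{sr}|v(x^s)|\to 0$ as $s\to \infty$.
\end{lem}

{\it Proof}. Let $|t|=q^{-m}$, $m\ge N$. Then
$t=\sum _{s\ge m}\zeta _sx^s$ with $\zeta _s\in \F$, so that
$v(t)=\sum _{s\ge m}\zeta _sv(x^s)$ and
$q^{mr}|v(t)|\le \sup _{s\ge m}q^{sr}|v(x^s)|$. For the opposite
inequality take $t=x^s$. $\quad \Box$

\begin{lem}
Let $u\in C_0(O,\K )$ and $c_n=\Delta ^{(n)}u(1)$. Let $l\ge 0$ be an
integer, and let $0\le r\le q^l$. Then
\begin{equation}\label{sup}
\sup _{t\in O\setminus \{ 0\} }\frac{|\Delta ^{(l)}u(t)|}{|t|^r}
=\sup _{n\ge l}q^{(n-l)r}|c_n|.
\end{equation}
If moreover $r<q^l$, then
\begin{equation}\label{lim}
\lim _{t\to 0}\frac{|\Delta ^{(l)}u(t)|}{|t|^r}=0
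\quad \Longleftrightarrow \quad \lim _{n\to \infty }q^{nr}|c_n|=0.
\end{equation}
\end{lem}

{\it Proof}. Let $z_{s,i}=\Delta ^{(l+i)}u(x^{s-i})$, $0\le i\le s$, be
the members of the chain (\ref{chain}), and set
$$
M_s=q^{sr}\max _{0\le i\le s}|z_{s,i}|,\qquad \rho =q^{r-q^l}\le 1.
$$
The recursion (\ref{rec}), with $n=l+i$ and $t=x^{s-1-i}$, reads
$$
z_{s,i}-z_{s,i+1}=x^{q^{l+i}}z_{s-1,i},\quad 0\le i<s.
$$
Thus $q^{sr}|z_{s,i}-z_{s,i+1}|\le \rho M_{s-1}$. Let $y_s$ denote either
one of the two sequences
\begin{equation}\label{ends}
q^{sr}|z_{s,0}|=q^{sr}|\Delta ^{(l)}u(x^s)|,\qquad
q^{sr}|z_{s,s}|=q^{sr}|c_{l+s}|.
\end{equation}
Moving along the chain from the chosen end and using the ultrametric
inequality, we get $M_s\le \max (y_s,\rho M_{s-1})$ for $s\ge 1$. Since
$M_0=y_0$, it follows that
\begin{equation}\label{key}
y_s\le M_s\le \max _{0\le j\le s}\rho ^{s-j}y_j.
\end{equation}

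As $\rho \le 1$, (\ref{key}) gives $\sup y_s=\sup M_s$. If $\rho <1$, it
also shows that $y_s\to 0$ if and only if $M_s\to 0$ (split the maximum
at $j=s/2$). But $M_s$ does not depend on which end was chosen. So the
two sequences (\ref{ends}) have the same supremum, and for $r<q^l$ one of
them tends to zero exactly when the other does. By Lemma 2 with
$v=\Delta ^{(l)}u$, these are the assertions (\ref{sup}) and (\ref{lim}).
$\quad \Box$

\medskip
The characterization is obtained by taking $r=q^k$ in Lemma 3, once with
$l=k+1$ and once with $l=k$.

\begin{teo}[Kochubei]
Let $k\ge 0$ and $u=\sum \limits _{n=0}^\infty c_nf_n\in C_0(O,\K )$. The
condition
\begin{equation}\label{cond}
\lim _{n\to \infty }q^{nq^k}|c_n|=0
\end{equation}
is necessary and sufficient for $u$ to lie in $C_0^{k+1}(O,\K )$. When it
holds,
\begin{equation}\label{norm}
\sup _{t\in O}|\mathfrak D^ku(t)|=\sup _{n\ge k}q^{(n-k)q^k}|c_n|.
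\end{equation}
\end{teo}

{\it Proof}. By Lemma 1, $c_n=\Delta ^{(n)}u(1)$. Put $w=\mathfrak D^ku$.
From (\ref{rec}),
$$
w(xt)-w(t)=(xt)^{-q^k}\Delta ^{(k+1)}u(t).
$$
Hence, by (\ref{lim}) with $l=k+1$ and $r=q^k$, the condition
(\ref{cond}) is equivalent to
\begin{equation}\label{step}
w(xt)-w(t)\to 0\quad \mbox{as }t\to 0.
\end{equation}

If $w$ has a limit at $0$, then (\ref{step}) holds. Conversely,
(\ref{step}) gives $w(x^{s+1})-w(x^s)\to 0$. Since $\K$ is ultrametric and
complete, $w(x^s)$ converges to some $\lambda \in \K$. The function
$v(t)=\Delta ^{(k)}u(t)-\lambda t^{q^k}$ belongs to $C_0(O,\K )$, and
$|v(t)|/|t|^{q^k}=|w(t)-\lambda |$. This quantity tends to zero along
$t=x^s$, so by Lemma 2 it tends to zero as $t\to 0$. Thus $w$ has a limit
at $0$.

Finally, (\ref{norm}) is (\ref{sup}) with $l=k$ and $r=q^k$; by
continuity, adding the point $t=0$ does not change the supremum.
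$\quad \Box$

\medskip
Note that the case $k=0$ is Wagner's differentiability criterion. Note
also that the values of $u$ were only added and multiplied by elements of
$K$. The theorem and its proof therefore remain valid with any
non-Archimedean Banach space over $K$ in place of $\K$.

\section{CONTINUOUS FUNCTIONS}

In the theorem, as in \cite{K1}, the function $u$ is given by its
Fourier-Carlitz expansion. The existence of this expansion need not be
quoted either, since it follows from the case $l=r=0$ of Lemma 3.

\begin{cor}[Wagner]
Every $u\in C_0(O,\K )$ is the sum of a unique series
$\sum \limits _{n=0}^\infty c_nf_n$, $c_n\in \K$. The series converges
uniformly, $c_n\to 0$, and $\| u\| =\sup \limits _n|c_n|$.
\end{cor}

{\it Proof}. Uniqueness is contained in Lemma 1. Put
$c_n=\Delta ^{(n)}u(1)$. Since $u(t)\to 0$ as $t\to 0$, Lemma 3 with
$l=r=0$ gives $c_n\to 0$ and $\| u\| =\sup _n|c_n|$. Applying the latter
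formula to $u-\sum _{n\le N}c_nf_n$ and using Lemma 1, we find that
$$
\Bigl\| u-\sum _{n\le N}c_nf_n\Bigr\| =\sup _{n>N}|c_n|\to 0,\quad
N\to \infty .\qquad \Box
$$

The intermediate exponents describe H\"older continuity. For $0<r\le 1$,
the additivity of $u$ and the equality (\ref{sup}) with $l=0$ give the
exact H\"older constant:
$$
\sup _{t_1\ne t_2}\frac{|u(t_1)-u(t_2)|}{|t_1-t_2|^r}
=\sup _{n\ge 0}q^{nr}|c_n|.
$$

\end{document}
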